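\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Finite-time singularity for generalized SQG patches]
{A short proof of finite-time singularity for a class of generalized SQG patches on the half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the inviscid generalized SQG equation on the half-plane with velocity
$u=\nabla^\perp(-\Delta)^{-1}m(\Lambda)\theta$. Miao, Tan, Xue and Xue proved that $H^2$ patch solutions can become singular in finite time in two regimes: when $m$ grows slowly and satisfies the Osgood condition
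\[
 \int_2^\infty\frac{\mathrm{d}r}{r(\log r)m(r)}<\infty,
\]
and when $m(r)$ behaves like $r^\alpha$ with $0<\alpha<1/3$. We give a short, self-contained proof of both results, local existence and uniqueness included. It treats the two regimes at once and needs fewer assumptions on $m$. The signed distance to the patch boundary replaces the contour equations, their reparametrizations and the flow map. The singularity follows from one velocity estimate along the edge of a sliding wedge.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the generalized surface quasi-geostrophic (SQG) equation
\begin{equation}\label{eq:main}
 \partial_t\theta+u\cdot\nabla\theta=0,\qquad
 u=\nabla^\perp(-\Delta)^{-1}m(\Lambda)\theta,\qquad \theta|_{t=0}=\theta_0,
\end{equation}
on the half-plane $\RR^2_+\triangleq\RR\times\RR_+$, where $\Lambda\triangleq(-\Delta)^{1/2}$ and $\nabla^\perp\triangleq(-\partial_2,\partial_1)$. The operator in \eqref{eq:main} acts on the extension $\Theta$ of $\theta$ that is odd in $x_2$, so that $u_2=0$ on the wall $\partial\RR^2_+$. The choice $m\equiv1$ gives the 2D Euler equation, and $m(r)=r^\alpha$ gives the $\alpha$-SQG equation. We keep the standing hypothesis of \cite{MTXX}:
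\begin{itemize}
\item[$(\mathbf H1)$] $m\in C^5(\RR_+)$, $m>0$, $m'\geq0$, both $m(r)$ and $rm'(r)$ have finite limits as $r\to0^+$, and $|m^{(k+1)}(r)|\leq Cr^{-k}m'(r)$ for $r>0$ and $k=1,2,3,4$.
\end{itemize}

\subsection{Regularity versus singularity}
Chae, Constantin and Wu \cite{CCW} showed that smooth solutions on $\RR^2$ remain globally regular for some unbounded multipliers. Elgindi \cite{Elg} and Dabkowski, Kiselev, Silvestre and Vicol \cite{DKSV} extended this to multipliers that satisfy some mild assumptions and violate the Osgood condition
\begin{equation}\label{eq:Osgood}
 \int_2^\infty\frac{\mathrm{d}r}{r(\log r)m(r)}<\infty .
\end{equation}
For patches in that regime, see \cite{Elg,TXX}. Miao, Tan, Xue and Xue \cite{MTXX} proved that, on the half-plane, \eqref{eq:Osgood} leads to singular patches. Their result is the subject of this paper.

\subsection{Patch solutions}
A patch solution has the form $\theta=\sum_{j=1}^Na_j\one_{D_j(t)}$, with boundaries that move with the fluid (see Definition \ref{def:patch}). For the $\alpha$-SQG equation on the half-plane, local regularity and finite-time singularity were first obtained by Kiselev, Ryzhik, Yao and Zlato\v s \cite{KRYZ,KYZ} for $\alpha<1/12$. Gancedo and Patel \cite{GP} reached $\alpha<1/3$ for $H^2$ patches, and Zlato\v s \cite{Zla} carried the singularity argument up to $\alpha\leq1/2$. Jeon and Zlato\v s \cite{JZ} treated touching $H^2$ patches on the plane for $\alpha\leq1/3$. Other recent results on the plane include the uniqueness theorems of \cite{Luo,CS} and the local theory for general kernels in \cite{Mag}.

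The proof in \cite{MTXX} estimates the kernel of $u$ through Bessel integrals. It then adapts the contour dynamics of \cite{KYZ,GP}, constructs a flow map, and confines a moving trapezoid inside the patch. The kernel estimates and the velocity estimates are carried out separately in two regimes of $m$.

\subsection{Main result}
We replace the two regimes by one assumption:
\begin{itemize}
\item[$(\mathbf H2)$] $\displaystyle\lim_{r\to\infty}\frac{r\,m'(r)}{m(r)}=\alpha$ for some $\alpha\in[0,\frac13)$.
\end{itemize}

\begin{theorem}\label{thm:main}
Assume $(\mathbf H1)$, $(\mathbf H2)$ and \eqref{eq:Osgood}. There is a patch datum $\theta_0$, made of two smooth simply connected domains with disjoint closures, for which \eqref{eq:main} has a unique local-in-time $H^2$ patch solution, and this solution develops a singularity in finite time. More precisely, its maximal time of existence $T^*$ is finite, and the quantity $\|D(t)\|_W$ defined in \eqref{eq:W} tends to infinity as $t\to T^*$.
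\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains Theorems 1 and 2 of \cite{MTXX}. The first assumes \eqref{eq:Osgood} and a finite limit for $r(\log r)m'(r)/m(r)$, which gives $(\mathbf H2)$ with $\alpha=0$. The second assumes $(\mathbf H2)$ with $\alpha>0$. In that case $m(r)\geq r^{\alpha/2}$ for large $r$, so \eqref{eq:Osgood} is automatic. Both theorems also prescribe limits involving higher derivatives of $m$, which we do not need.
\end{remark}

\subsection{Organization of the paper}
We now describe the proof and the origin of its ingredients. No result from the literature on patches is used without proof.

In Section \ref{sec:kernel} we find the behavior of the kernel at the origin by rescaling its symbol and passing to the limit. This is an Abelian argument of the kind familiar from regular variation \cite{BGT}.

Section \ref{sec:local} contains the local theory. For existence we follow Jeon and Zlato\v s \cite{JZ} in mollifying the kernel and estimating the curvature directly. The estimate uses Gancedo's symmetrization \cite{Gan} and two inequalities for nonnegative functions from \cite{KYZ,GP}. The main simplification concerns uniqueness. We show that the signed distance to the patch boundary is almost transported by $u$; the velocity bound behind this goes back to \cite{KYZ}. We then measure the difference of two solutions by integrating the distance over their symmetric difference. Such weighted volume errors come from the weak--strong uniqueness theory of interfaces, see Fischer and Hensel \cite{FH}. Here the oddness of the kernel closes the estimate without a second functional, and no parametrizations have to be compared.

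In Section \ref{sec:singular} we use the odd pair of patches introduced in \cite{KRYZ}, together with the pairing of reflected kernels from that paper. We replace the trapezoid by a wedge whose vertex slides along the wall. Only the combination $u_2-u_1$ then matters, and one computation bounds it for all $\alpha\in[0,\frac13)$. The wedge is kept inside the patch by a test function, so no particle trajectories are needed.

\section{The kernel function}\label{sec:kernel}

We write $x^\perp\triangleq(x_2,-x_1)$ and $\overline x\triangleq(x_1,-x_2)$. The letter $S$ always denotes one of the two maps $x\mapsto x$ and $x\mapsto\overline x$. Note that
\begin{equation}\label{eq:reflect}
 |x-Sy|\geq|x-y|\qquad\text{for }x,y\in\overline{\RR^2_+}.
\end{equation}
We fix $\beta\in(\alpha,\frac13)$. The velocity is
\begin{equation}\label{eq:u}
 u(x)=K*\Theta(x)=\sum_S\det S\int_{\RR^2_+}K(x-Sy)\theta(y)\dd y,
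\end{equation}
where $K$ is the inverse Fourier transform of $\sigma(\xi)\triangleq-i\xi^\perp|\xi|^{-2}m(|\xi|)$.

\begin{lemma}\label{lem:kernel}
Assume $(\mathbf H1)$ and $(\mathbf H2)$. Then $K$ is the locally integrable function $x^\perp|x|^{-2}G(|x|)$, with $G\in C^2(\RR_+)$. Both $K$ and $\nabla K$ are bounded outside every neighborhood of the origin, and for some $b_\alpha>0$,
\begin{equation}\label{eq:G}
 \lim_{\rho\to0^+}\frac{G(\rho)}{m(1/\rho)}=b_\alpha,\qquad
 \lim_{\rho\to0^+}\frac{\rho\,G'(\rho)}{G(\rho)}=-\alpha .
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda\geq1$ let $\sigma_\lambda(\xi)\triangleq\lambda\sigma(\lambda\xi)/m(\lambda)$. Its inverse transform is $K_\lambda(x)=K(x/\lambda)/(\lambda m(\lambda))$. Integrating $(\mathbf H2)$, we find that $m(\lambda s)/m(\lambda)\to s^\alpha$ as $\lambda\to\infty$ for each $s>0$, and that $m(\lambda s)\leq Cs^\beta m(\lambda)$ for $s,\lambda\geq1$. The hypotheses also give $|r^km^{(k)}(r)|\leq Cm(\max\{r,1\})$ for $0\leq k\leq4$. Hence, uniformly in $\lambda$,
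\[
 |\partial^\nu\sigma_\lambda(\xi)|\leq C|\xi|^{-1-|\nu|}(1+|\xi|)^\beta,\qquad|\nu|\leq4 .
\]
Let $\chi\in C_c^\infty(\RR^2)$ equal $1$ near the origin. The functions $(1+|\xi|)^2\chi\sigma_\lambda$ and $(1+|\xi|)^2\Delta^2((1-\chi)\sigma_\lambda)$ are bounded in $L^1$. Thus the inverse transform of $\chi\sigma_\lambda$, and $|x|^4$ times that of $(1-\chi)\sigma_\lambda$, are bounded in $C_b^2(\RR^2)$. So $K_\lambda$ is bounded in $C^2_b(\{|x|\geq\frac12\})$.

This proves the regularity and boundedness of $K$ away from the origin. By symmetry, $K$ has the stated form there, and then
\[
 K_\lambda(x)=\frac{x^\perp}{|x|^2}\,\frac{G(|x|/\lambda)}{m(\lambda)} .
\]
By dominated convergence, $\sigma_\lambda\to-i\xi^\perp|\xi|^{\alpha-2}$ as tempered distributions. The inverse transform of the limit is the classical kernel
\[
 b_\alpha\frac{x^\perp}{|x|^{2+\alpha}},\qquad b_\alpha=\frac{2^\alpha\,\Gamma(1+\alpha/2)}{2\pi\,\Gamma(1-\alpha/2)} .
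\]
By the Arzel\`a--Ascoli theorem, $K_\lambda$ converges to it in $C^1$ near the unit circle. This is \eqref{eq:G}.

In particular $K(x)=O(|x|^{-1-\beta})$ near the origin. So the inverse transform of $(1-\chi)\sigma$ agrees on $\RR^2\setminus\{0\}$ with an integrable function. The Fourier transform of their difference is a polynomial that tends to zero at infinity. Hence $K$ has no singular part at the origin.
\end{proof}

We record some consequences. Let $R(x)\triangleq\int_{|x|}^1s^{-1}G(s)\dd s$, so that $K=\nabla^\perp R$. By \eqref{eq:G}, on each bounded set we have
\begin{equation}\label{eq:R}
 |\nabla^iR(x)|\leq C|x|^{-\beta-i},\qquad i=0,1,2 .
\end{equation}
Let $R_\eps$ and $K_\eps$ be the convolutions of $R$ and $K$ with a standard radial mollifier of width $\eps\leq1$. Then $R_\eps$ satisfies \eqref{eq:R} uniformly in $\eps$. To see this, put the derivatives on $R$ if $|x|\geq2\eps$, and on the mollifier otherwise.

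Since $K\in L^{3/2}+L^\infty$, the velocity of a bounded, compactly supported $\theta$ is continuous, and
\begin{equation}\label{eq:ubound}
 \|u\|_{L^\infty}\leq C\big(\|\theta\|_{L^1}+\|\theta\|_{L^3}\big).
\end{equation}
The same bound holds for $K_\eps$. Finally, $u=\nabla^\perp(R*\Theta)$ and $R*\Theta$ vanishes on the wall. Therefore
\begin{equation}\label{eq:div}
 \int_{\RR^2_+}u\cdot\nabla f\dd x=0\qquad\text{for all compactly supported Lipschitz $f$ on }\overline{\RR^2_+}.
\end{equation}

\section{Local regularity for the patches}\label{sec:local}

In this section we assume $(\mathbf H1)$ and $(\mathbf H2)$, and we fix strengths $a_1,\dots,a_N\neq0$. Constants $C$ depend only on $m$, $\beta$, the strengths, and the bound $A$ in the statement at hand.

\subsection{Patch solution}
A \emph{configuration} is a family $D=(D_1,\dots,D_N)$ of bounded open subsets of $\RR^2_+$ with pairwise disjoint closures, each bounded by a simple closed $H^2$ curve. The curves may touch the wall. Let $\gamma_j$ be a counterclockwise arclength parametrization of $\partial D_j$, of period $L_j$, and write $\partial D\triangleq\bigcup_j\partial D_j$. We let $\|D\|_W$ be the largest of the numbers
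\begin{equation}\label{eq:W}
 \|\gamma_j\|_{L^\infty},\quad L_j,\quad\frac1{L_j},\quad\|\gamma_j''\|_{L^2}^2,\quad
 \sup_{s,\ 0<|\eta|\leq L_j/2}\frac{|\eta|}{|\gamma_j(s)-\gamma_j(s-\eta)|},\quad
 \frac1{\operatorname{dist}(D_j,D_k)}\ \ (k\neq j).
\end{equation}
A bound on $\|D\|_W$ is equivalent to a bound on the $W$-norm of \cite{MTXX} for some parametrization, for instance one of constant speed.

\begin{definition}\label{def:patch}
Let $D(t)$ be configurations for $t$ in an interval starting at $0$. Let $\theta=\sum_ja_j\one_{D_j(t)}$, and let $u$ be given by \eqref{eq:u}. We call $\theta$ an \emph{$H^2$ patch solution} if each $\partial D_j(t)$ is continuous in $t$ for the Hausdorff distance $d_{\mathcal H}$, if $\|D(t)\|_W$ is bounded on compact time intervals, and if for each $t>0$,
\begin{equation}\label{eq:def}
 d_{\mathcal H}\Big(\partial D(t+h),\ \{x+hu(x,t):x\in\partial D(t)\}\Big)=o(h)\qquad\text{as }h\to0 .
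\end{equation}
\end{definition}

This is the notion used in \cite{KYZ,MTXX}. We have made the local boundedness in time explicit. Uniqueness is proved in \cite{MTXX} for solutions that are continuous in time with values in their space $\mathbf W$, and all of these are covered by Definition \ref{def:patch}.

\begin{theorem}\label{thm:local}
For each $A$ there is $T>0$ such that every configuration with $\|D(0)\|_W\leq A$ generates an $H^2$ patch solution on $[0,T]$. Two $H^2$ patch solutions with the same initial configuration coincide as long as both exist.
\end{theorem}

It follows that there is a unique maximal solution, defined on some $[0,T^*)$. If $T^*<\infty$, then $\|D(t)\|_W\to\infty$ as $t\to T^*$, since otherwise we could restart the solution shortly before $T^*$ and continue it.

We will use the following compactness property.
\begin{itemize}
\item[$(\mathbf C)$] If $\|D^n\|_W\leq A$ and each $\partial D_j^n$ converges in $d_{\mathcal H}$, then the limits bound a configuration $D$ with $\|D\|_W\leq A$. Moreover $\one_{D^n_j}\to\one_{D_j}$ at every point outside $\partial D_j$.
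\end{itemize}
Indeed, every subsequence of the constant-speed parametrizations has a further subsequence that converges weakly in $H^2$ and strongly in $C^1$. The bounds on \eqref{eq:W} pass to the limit, and so do winding numbers. By $(\mathbf C)$ and \eqref{eq:ubound}, an $H^2$ patch solution is continuous in time with values in $L^1\cap L^3$, and its velocity is continuous in $(x,t)$.

Green's theorem turns \eqref{eq:u} into
\begin{equation}\label{eq:contour}
 u(x)=-\sum_{k=1}^Na_k\sum_S\int_0^{L_k}R\big(x-S\gamma_k(s)\big)\,S\gamma_k'(s)\dd s .
\end{equation}
This is clear with $R_\eps$ in place of $R$, and it follows for $R$, at every $x$, by letting $\eps\to0$. The next lemma contains all that we need about curves near the wall. Its two inequalities for the function $f$ are cases of \cite[Lemma 2.2]{KYZ} and \cite[Lemma 7]{GP}.

\begin{lemma}\label{lem:Z}
Let $\|D\|_W\leq A$ and $\gamma=\gamma_j$. For $0<|\eta|\leq L_j/2$ set $Z(s,\eta)\triangleq\gamma(s)-S\gamma(s-\eta)$, and let primes denote derivatives in $s$. Then
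\begin{equation}\label{eq:Z}
 |Z|\geq\frac{|\eta|}A,\qquad|Z'|\leq C|Z|^{1/3},\qquad\bigg\|\frac{|Z'|^2}{|Z|}\bigg\|_{L^2(\mathrm{d}s)}\leq C .
\end{equation}
In particular $|Z|^{-1-\beta}|Z'|\leq C|\eta|^{-2/3-\beta}$, which is integrable in $\eta$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:reflect}. Let $P\triangleq|\gamma'(s)-\gamma'(s-\eta)|$. Then
\[
 P\leq C|\eta|^{1/2}\leq C|Z|^{1/3},\qquad
 \big\|P^2/|Z|\big\|_{L^2}\leq2A\big\|P/\eta\big\|_{L^2}\leq2A\|\gamma''\|_{L^2}.
\]
This settles the case where $S$ is the identity.

If $S$ is the reflection, let $f\geq0$ be the second component of $\gamma$. Then $|Z'|\leq P+2|f'(s)|$ and $|Z|\geq f(s)$. Where $f=0$ we have $f'=0$. Elsewhere we take $h=\pm f(s)^{2/3}$ in
\[
 0\leq f(s+h)\leq f(s)+hf'(s)+C|h|^{3/2}
\]
and obtain $|f'|\leq Cf^{1/3}$. Finally, for $\nu>0$, integration by parts gives
\[
 \int\frac{(f')^4}{(f+\nu)^2}\dd s=3\int\frac{(f')^2f''}{f+\nu}\dd s .
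\]
Hence $\|(f')^2/(f+\nu)\|_{L^2}\leq3\|f''\|_{L^2}$, and we let $\nu\to0$.
\end{proof}

\subsection{Local existence}

\begin{lemma}\label{lem:apriori}
Let $D$ be a smooth configuration with $\|D\|_W\leq A$, and let $u^\eps$ be its velocity for the kernel $K_\eps$. Then $u^\eps$ is Lipschitz on $\partial D$ with constant $C$. If the curves move with velocity $u^\eps$, then $\frac{\mathrm{d}}{\mathrm{d}t}\|\gamma_j''\|_{L^2}^2\leq C$ for each $j$. The constant $C$ does not depend on $\eps$.
\end{lemma}

\begin{proof}
Fix $j$, and write $\gamma=\gamma_j$ and $r(s,\eta)\triangleq R_\eps(Z(s,\eta))$. By \eqref{eq:R} and Lemma \ref{lem:Z},
\begin{equation}\label{eq:r}
 |r|\leq C|\eta|^{-\beta},\qquad|r'|\leq C|\eta|^{-\frac23-\beta},\qquad
 |r''|\,|Z'|\leq C|\eta|^{-\frac23-\beta}\Big(|Z''|+\frac{|Z'|^2}{|Z|}\Big).
\end{equation}
Formula \eqref{eq:contour} reads
\[
 u^\eps(\gamma(s))=w(\gamma(s))-a_j\sum_S\int r(s,\eta)\,S\gamma'(s-\eta)\dd\eta .
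\]
Here $w$ comes from the other patches, so $|\nabla w|+|\nabla^2w|\leq C$ on $\partial D_j$. Differentiating, and using \eqref{eq:r} with the Cauchy--Schwarz inequality, we get $|(u^\eps\circ\gamma)'|\leq C$. Together with \eqref{eq:ubound} and the last two bounds in \eqref{eq:W}, this proves the first claim.

In an arbitrary parametrization $y$, the integral of the squared curvature is $\int\det(y',y'')^2|y'|^{-5}$. At an instant when $y=\gamma$ and $\partial_ty=v$, its time derivative is
\[
 \mathcal L[v]\triangleq\int\big(2\gamma''\cdot v''-3|\gamma''|^2\,\gamma'\cdot v'\big)\dd s .
\]
Clearly $|\mathcal L[w\circ\gamma]|\leq C$. Also $\mathcal L$ vanishes on tangential fields, since these only change the parametrization. After adding the tangential field $a_j\gamma'(s)\sum_S\int r\dd\eta$, it remains to bound $\mathcal L[v]$ for $v=\int rZ'\dd\eta$ and each $S$. As $\gamma'\cdot\gamma''=0$, we have
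\[
 |\gamma'\cdot v'|\leq\int\big(2|r'|+|r|\,|\gamma''(s-\eta)|\big)\dd\eta\leq C,
\]
which controls the second term of $\mathcal L[v]$. The substitution $(s,\eta)\mapsto(s-\eta,-\eta)$ turns $Z$ into $-SZ$ and preserves $r$. Averaging over it and integrating by parts in $s$, we find
\[
 2\int\gamma''\cdot v''\dd s=\iint Z''\cdot(rZ')''\dd s\dd\eta
 =\iint\Big(\frac32r'|Z''|^2+r''Z'\cdot Z''\Big)\dd s\dd\eta .
\]
By \eqref{eq:r} and \eqref{eq:Z}, the right side is at most $C\int|\eta|^{-2/3-\beta}\dd\eta\leq C$ in absolute value.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{thm:local}]
Mollify the initial parametrizations in $s$. The resulting curves $\gamma_j^\eps$ lie in $\overline{\RR^2_+}$ and converge in $H^2$. For small $\eps$ they bound a smooth configuration with $\|D^\eps(0)\|_W\leq2A$. Let $\theta_0^\eps$ be the corresponding datum. All derivatives of $K_\eps$ are bounded, so Picard iteration gives a global solution of
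\[
 \partial_t\Phi_t(x)=\sum_S\det S\int_{\RR^2_+}K_\eps\big(\Phi_t(x)-S\Phi_t(y)\big)\theta_0^\eps(y)\dd y,\qquad\Phi_0(x)=x .
\]
Thus $\Phi_t$ is the flow of a field $u^\eps$ that is smooth in $x$, divergence-free and tangent to the wall. It is an area-preserving diffeomorphism of $\overline{\RR^2_+}$, and $u^\eps$ is the $K_\eps$-velocity of the smooth configuration $D^\eps(t)\triangleq\Phi_t(D^\eps(0))$.

As long as $\|D^\eps(t)\|_W\leq4A$, we can apply \eqref{eq:ubound} and Lemma \ref{lem:apriori}. Distances between boundary points, and hence lengths of boundary arcs, then change by a factor of at most $e^{Ct}$. Therefore $\|D^\eps(t)\|_W\leq2Ae^{2Ct}+Ct$. By continuity, there is $T=T(A)>0$ such that $\|D^\eps(t)\|_W\leq3A$ on $[0,T]$ for all small $\eps$.

The maps $(s,t)\mapsto\Phi_t(\gamma_j^\eps(s))$ are uniformly Lipschitz, so along a sequence $\eps\to0$ they converge uniformly to maps $y_j$. By $(\mathbf C)$, the curves $y_j(\cdot,t)$ bound a configuration with $\|D(t)\|_W\leq3A$, and $\one_{D_j^\eps(t)}\to\one_{D_j(t)}$ almost everywhere. By $(\mathbf C)$ and \eqref{eq:ubound}, the velocity $u$ of $D(t)$ is continuous in $(x,t)$, and $u^\eps(\cdot,t)\to u(\cdot,t)$ uniformly for each $t$. Hence
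\[
 y_j(s,t)=y_j(s,0)+\int_0^tu\big(y_j(s,t'),t'\big)\dd t',
\]
and \eqref{eq:def} follows.
\end{proof}

\subsection{The signed distance}

Let $\theta$ be an $H^2$ patch solution on $[0,T]$ with $\|D(t)\|_W\leq A$. Set $d_j(x,t)\triangleq\operatorname{dist}(x,\partial D_j(t))$. Let $\phi_j$ equal $-d_j$ in $D_j(t)$ and $d_j$ outside.

\begin{lemma}\label{lem:dist}
The function $\phi_j$ is Lipschitz in $(x,t)$. Almost everywhere in $\RR^2_+\times(0,T)$, the gradient $\nabla\phi_j$ is the outer unit normal at the nearest point of $\partial D_j(t)$, and
\begin{equation}\label{eq:phi}
 |(\partial_t+u\cdot\nabla)\phi_j|\leq Cd_j .
\end{equation}
Moreover, if $\varphi$ is Lipschitz on $\overline{\RR^2_+}\times[0,T]$, then $\int_{D_j(t)}\varphi\dd x$ is Lipschitz in $t$, and for almost every $t$,
\begin{equation}\label{eq:weak}
 \frac{\mathrm{d}}{\mathrm{d}t}\int_{D_j(t)}\varphi\dd x=\int_{D_j(t)}(\partial_t+u\cdot\nabla)\varphi\dd x .
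\end{equation}
In particular, the area of $D_j(t)$ is constant.
\end{lemma}

\begin{proof}
The boundaries are separated and continuous in time, so \eqref{eq:def} holds for each of them individually. Thus $d_j(x,\cdot)$ is continuous, with Dini derivatives bounded by $\sup|u|$ on $(0,T)$, and so it is Lipschitz. By $(\mathbf C)$, the sign of $\phi_j(x,\cdot)$ is locally constant where $d_j>0$. Hence $\phi_j$ is Lipschitz.

Let $(x,t)$ be a point of differentiability with $d_j>0$, and let $p=\gamma_j(s)$ be a nearest point to $x$. By \eqref{eq:def},
\[
 d_j(x',t+h)\leq|x'-p-hu(p,t)|+o(h),
\]
with equality at $(x',h)=(x,0)$. Comparing first-order terms, we get $\nabla\phi_j=n$ and $\partial_t\phi_j=-u(p,t)\cdot n$, where $n=\gamma_j'(s)^\perp$ is the outer normal at $p$. So \eqref{eq:phi} amounts to
\[
 |(u(x,t)-u(p,t))\cdot n|\leq C|x-p| .
\]
If $|x-p|\geq1/(2A)$, this follows from \eqref{eq:ubound}. Otherwise the terms with $k\neq j$ in \eqref{eq:contour} have bounded gradient on the segment $[p,x]$, and only $k=j$ needs attention. Let $q=\gamma_j(s-\eta)$, so that $p-Sq=Z$. For $x'\in[p,x]$ we have $|x'-Sq|\geq|x'-q|\geq|x'-p|$, and hence $|Z|\leq2|x'-Sq|$. Also $n\cdot S\gamma_j'(s-\eta)=-n\cdot Z'$. By \eqref{eq:R} and Lemma \ref{lem:Z},
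\[
 \int|R(x-Sq)-R(p-Sq)|\,|n\cdot S\gamma_j'(s-\eta)|\dd\eta\leq C|x-p|\int|Z|^{-1-\beta}|Z'|\dd\eta\leq C|x-p| .
\]
This proves \eqref{eq:phi}.

Finally let $H_\nu\triangleq\min\{1,(-\phi_j)_+/\nu\}$. By \eqref{eq:div},
\[
 \frac{\mathrm{d}}{\mathrm{d}t}\int_{\RR^2_+}H_\nu\varphi\dd x=\int_{\RR^2_+}(\partial_t+u\cdot\nabla)(H_\nu\varphi)\dd x .
\]
By \eqref{eq:phi}, $|(\partial_t+u\cdot\nabla)H_\nu|\leq C\one_{\{-\nu<\phi_j<0\}}$. We integrate in time and let $\nu\to0$ to obtain \eqref{eq:weak}.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of uniqueness in Theorem \ref{thm:local}]
Let $\widetilde\theta$ be a second solution with the same initial configuration, with patches $\widetilde D_j(t)$ and velocity $\widetilde u$. Let $A$ bound both solutions on $[0,T]$. Define
\[
 \mu_j\triangleq\one_{\widetilde D_j(t)}-\one_{D_j(t)},\qquad
 \mathcal E_j(t)\triangleq\int\mu_j\phi_j\dd x=\int|\mu_j|d_j\dd x,\qquad\mathcal E\triangleq\sum_j\mathcal E_j .
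\]
Apply \eqref{eq:weak} to both solutions with $\varphi=\phi_j$. By \eqref{eq:div} with $f=\min\{\phi_j,0\}$, we have $\int_{D_j}(\widetilde u-u)\cdot\nabla\phi_j\dd x=0$. Therefore
\[
 \mathcal E_j'=\int\mu_j(\partial_t+u\cdot\nabla)\phi_j\dd x+\int\mu_j(\widetilde u-u)\cdot\nabla\phi_j\dd x .
\]
The first term is at most $C\mathcal E_j$ by \eqref{eq:phi}. For the second, let $p_j(x)$ be the nearest point of $\partial D_j$ to $x$, and let $\tau_j(x)$ be the unit tangent there, so that $\nabla\phi_j=\tau_j^\perp$. By \eqref{eq:u}, the second term is $\sum_{k,S}a_k(\det S)J_{jk}^S$, where
\[
 J_{jk}^S\triangleq\iint\mu_j(x)\mu_k(y)\,\frac{G(|x-Sy|)}{|x-Sy|^2}\,(x-Sy)\cdot\tau_j(x)\dd x\dd y .
\]
We claim that
\begin{equation}\label{eq:J}
 |J_{jk}^S|\leq C\iint|\mu_j(x)|\,|\mu_k(y)|\,\frac{\big(|x-y|+d_j(x)+d_k(y)\big)^{1/3}}{|x-y|^{1+\beta}}\dd x\dd y .
\end{equation}
If $k\neq j$, this is immediate from \eqref{eq:reflect}, because the sum in parentheses is at least $1/A$. If $k=j$, exchanging $x$ and $y$ lets us replace $\tau_j(x)$ by $\frac12(\tau_j(x)-S\tau_j(y))$. By Lemma \ref{lem:Z},
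\[
 |\tau_j(x)-S\tau_j(y)|\leq C|p_j(x)-Sp_j(y)|^{1/3}\leq C\big(|x-Sy|+d_j(x)+d_j(y)\big)^{1/3}.
\]
This gives \eqref{eq:J} with $|x-Sy|$ in place of $|x-y|$. The kernel in \eqref{eq:J} is decreasing in $|x-y|$, so the claim follows from \eqref{eq:reflect}.

Next, for $|x|\leq A$ and $0<r\leq2A$, we have
\begin{equation}\label{eq:tube}
 \int_{\{|y|\leq A,\ d_k(y)\leq r\}}\frac{(|x-y|+r)^{1/3}}{|x-y|^{1+\beta}}\dd y\leq Cr .
\end{equation}
Indeed, the disc $|x-y|\leq r$ contributes at most $Cr^{4/3-\beta}$. For $\ell\geq r$, the arc-chord bound shows that $\partial D_k\cap B(x,2\ell)$ lies in an arc of length $C\ell$. Hence $\{d_k\leq r\}\cap B(x,\ell)$ has area at most $Cr\ell$. The annulus $\ell/2\leq|x-y|<\ell$ thus contributes at most $Cr\ell^{1/3-\beta}$, and we sum over dyadic $\ell\leq C$.

On the part of \eqref{eq:J} where $d_k(y)\leq d_j(x)$, integrate first in $y$, using $|\mu_k|\leq1$ and \eqref{eq:tube} with $r=d_j(x)$. The result is at most $C\mathcal E_j$. In the same way, the other part is at most $C\mathcal E_k$. Thus $\mathcal E'\leq C\mathcal E$. Since $\mathcal E(0)=0$, we get $\mathcal E\equiv0$. So $D_j(t)$ and $\widetilde D_j(t)$ agree up to a null set and, being bounded by $C^1$ curves, they are equal.
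\end{proof}

\section{Finite-time singularity for the patches}\label{sec:singular}

From now on we also assume \eqref{eq:Osgood}.

\subsection{Set-up}
By \eqref{eq:G}, we can fix $c\in(0,1)$ such that $\omega(\rho)\triangleq G(\rho)/\rho^2$ is positive and decreasing on $(0,c]$. Let $\omega_c\triangleq\omega-\omega(c)$ on $(0,c]$ and $\omega_c\triangleq0$ on $(c,\infty)$. Set
\[
 R_c(\rho)\triangleq\int_\rho^\infty s\,\omega_c(s)\dd s .
\]

\begin{lemma}\label{lem:Rc}
We have $R_c(\rho)\to\infty$ as $\rho\to0^+$. Near $0$, the function $1/(\rho R_c(\rho))$ is integrable and $\rho^{1/3}R_c(\rho)$ is increasing.
\end{lemma}

\begin{proof}
Near $0$, the function $G_c(\rho)\triangleq-\rho R_c'(\rho)$ equals $G(\rho)-\omega(c)\rho^2$, so it also satisfies \eqref{eq:G}. Since $m$ is non-decreasing, for small $\rho$ we have
\[
 R_c(\rho)\geq\int_\rho^{\sqrt\rho}\frac{G_c(s)}s\dd s\geq\frac{b_\alpha}4\,(\log\rho^{-1})\,m(\rho^{-1/2}).
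\]
This gives the first claim. The second follows from \eqref{eq:Osgood} with $r=\rho^{-1/2}$. By l'H\^opital's rule,
\[
 \lim_{\rho\to0^+}\frac{-\rho R_c'}{R_c}=\lim_{\rho\to0^+}\frac{G_c'}{R_c'}=\lim_{\rho\to0^+}\frac{-\rho G_c'}{G_c}=\alpha<\frac13,
\]
which gives the third.
\end{proof}

For small $\epsilon>0$, choose a smooth simply connected domain $\Omega_0$ with
\[
 (\epsilon,3c)\times(0,3c)\subseteq\Omega_0\subseteq(\epsilon/2,4c)\times(0,4c).
\]
Let $\widetilde\Omega_0$ be its reflection in the $x_2$-axis, and let $\theta_0\triangleq\one_{\Omega_0}-\one_{\widetilde\Omega_0}$. Define $X(t)$ by
\begin{equation}\label{eq:X}
 X'=-\tfrac1{50}XR_c(X),\qquad X(0)=\epsilon .
\end{equation}
By Lemma \ref{lem:Rc}, $X$ reaches $0$ at the finite time
\[
 T_\epsilon\triangleq50\int_0^\epsilon\frac{\mathrm{d}\rho}{\rho R_c(\rho)},
\]
and $T_\epsilon\to0$ as $\epsilon\to0$. We will show that the wedge $0<x_2<x_1-X(t)$ stays inside the right patch near the origin. This leads to the following result, which together with Theorem \ref{thm:local} proves Theorem \ref{thm:main}.

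\begin{theorem}\label{thm:blowup}
If $\epsilon$ is small enough, there is no $H^2$ patch solution on $[0,T_\epsilon]$ with initial datum $\theta_0$.
\end{theorem}

\subsection{The estimate on the velocity field}

\begin{proposition}\label{prop:velocity}
There is $\delta\in(0,c)$, depending only on $m$ and $c$, with the following property. Let $\theta$ be compactly supported and odd in $x_1$, with $0\leq\theta\leq1$ on $(\RR_+)^2$ and $\|\theta\|_{L^1}\leq32$. Let $0\leq x_2\leq x_1\leq\delta$ and $x_1>0$. Suppose that $\theta=1$ almost everywhere on
\[
 \{y:\ x_1<y_1<x_1+c,\ \ 0<y_2<x_2+y_1-x_1\}.
\]
Then
\[
 u_2(x)-u_1(x)\geq\tfrac1{40}\,x_1R_c(x_1).
\]
Moreover, $\rho R_c(\rho)$ is increasing on $(0,\delta]$.
\end{proposition}

\begin{proof}
Take $\delta<c/16$ so small that $\rho^{1/3}R_c(\rho)$ is increasing on $(0,16\delta]$. Let $v$ be the convolution of $\Theta$ with $y^\perp\omega_c(|y|)$. The remaining kernel $K(y)-y^\perp\omega_c(|y|)$ is odd and globally Lipschitz, while $\Theta(-y)=\Theta(y)$. Hence $u-v$ is Lipschitz and vanishes at the origin, so $|u(x)-v(x)|\leq Cx_1$. Since $R_c(\rho)\to\infty$, after decreasing $\delta$ it suffices to prove
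\begin{equation}\label{eq:goal}
 v_2(x)-v_1(x)\geq\tfrac1{30}\,x_1R_c(x_1).
\end{equation}
Points with $|y_1|\geq x_1+c$ do not affect $v(x)$. We may therefore assume that $\theta=1$ whenever $y_1>x_1$ and $0<y_2<x_2+y_1-x_1$.

\smallskip
\emph{Step 1: reduction to three integrals.} Let $g(z,h)\triangleq h\,\omega_c(\sqrt{z^2+h^2})$. With $h=y_2-x_2$, oddness in $y_1$ gives
\[
 -v_1(x)=\int_\RR\int_0^\infty\big[g(y_1-x_1,h)-g(y_1+x_1,h)\big]\Theta(y)\dd y_1\dd y_2 .
\]
Since $\omega_c$ is non-increasing, the bracket has the sign of $h$. Its integral over $y_1>b$ is $\int_{b-x_1}^{b+x_1}g(z,h)\dd z$. The rows $y_2<0$ contribute a nonnegative amount, as $\Theta\leq0$ there. On the rows $0<y_2<x_2$ we use $\Theta\leq1$. On the rows $y_2>x_2$ we use $\Theta\geq\one_{\{y_1>x_1+h\}}$. This yields
\[
 -v_1(x)\geq\int_0^\infty\!\!\int_h^{h+2x_1}g\dd z\dd h-\int_0^{x_2}\!\!\int_{-x_1}^{x_1}g\dd z\dd h .
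\]
The formula for $v_2$ is obtained by exchanging the two coordinates, now with $h=y_1-x_1$. We treat the columns $y_1<x_1$ as we treated the rows $y_2<x_2$. On the columns $y_1>x_1$ we use $\Theta\geq\one_{\{y_2<x_2+h\}}$ for $y_2>0$. This yields
\[
 v_2(x)\geq\int_0^\infty\bigg(\int_{-x_2}^{x_2}g\dd z-\int_h^{h+2x_2}g\dd z\bigg)\dd h-\int_0^{x_1}\!\!\int_{-x_2}^{x_2}g\dd z\dd h .
\]
Adding the two inequalities, we obtain $v_2(x)-v_1(x)\geq I_1+I_2-I_3$, where
\[
 I_1\triangleq\int_0^\infty\!\!\int_{h+2x_2}^{h+2x_1}g\dd z\dd h,\qquad
 I_2\triangleq\int_{x_1}^\infty\!\int_{-x_2}^{x_2}g\dd z\dd h,\qquad
 I_3\triangleq\int_0^{x_2}\!\!\int_{-x_1}^{x_1}g\dd z\dd h .
\]

\emph{Step 2: the three integrals.} Let $s\triangleq x_2/x_1\in[0,1]$ and $F\triangleq x_1R_c(x_1)$. By the choice of $\delta$,
\[
 \frac{R_c(\lambda x_1)}{R_c(x_1)}\leq\lambda^{-1/3}\quad\text{for }0<\lambda\leq1,\qquad
 \frac{R_c(\lambda x_1)}{R_c(x_1)}\geq\lambda^{-1/3}\quad\text{for }1\leq\lambda\leq16 .
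\]
In $I_1$ we have $\sqrt{z^2+h^2}\leq\sqrt2h+2x_1$. Substituting $\rho=\sqrt2h+2x_1$, and integrating by parts with $\omega_c=-R_c'/\rho$, we get
\begin{align*}
 I_1&\geq(x_1-x_2)\int_{2x_1}^\infty(\rho-2x_1)\,\omega_c(\rho)\dd\rho
 =2x_1(x_1-x_2)\int_{2x_1}^\infty\frac{R_c(\rho)}{\rho^2}\dd\rho\\
 &\geq2(1-s)F\int_2^{16}\lambda^{-7/3}\dd\lambda=\tfrac{45}{32}\,2^{-4/3}(1-s)F\geq0.55\,(1-s)F .
\end{align*}
For the other two integrals we use $\int_b^\infty g(z,h)\dd h=R_c(\sqrt{z^2+b^2})$ for $b\geq0$. First,
\[
 I_2=\int_{-x_2}^{x_2}R_c\Big(\sqrt{z^2+x_1^2}\Big)\dd z\geq2x_2R_c(\sqrt2x_1)\geq2^{5/6}sF\geq1.78\,sF .
\]
Second, since $\sqrt{z^2+x_2^2}\leq z+x_2$ for $z\geq0$,
\begin{align*}
 I_3&\leq2\int_0^{x_1}\big(R_c(z)-R_c(z+x_2)\big)\dd z=2\int_0^{x_2}R_c\dd z-2\int_{x_1}^{x_1+x_2}R_c\dd z\\
 &\leq\big(3s^{2/3}-2^{2/3}s\big)F\leq\big(3s^{2/3}-1.58\,s\big)F .
\end{align*}
The arithmetic--geometric mean inequality gives $3s^{2/3}\leq\frac75s+\frac75s+\frac{25}{49}$. Altogether,
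\[
 I_1+I_2-I_3\geq\big(0.55+2.81\,s-3s^{2/3}\big)F\geq\big(0.55-\tfrac{25}{49}\big)F\geq\tfrac1{30}F .
\]
This is \eqref{eq:goal}.
\end{proof}

\subsection{The singularity analysis}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
Suppose that such a solution exists. The map $\theta\mapsto-\theta(-x_1,x_2,t)$ preserves both $\theta_0$ and the class of $H^2$ patch solutions. By uniqueness, the two patches $\Omega(t)$ and $\widetilde\Omega(t)$ remain mirror images. Their closures are disjoint, so by continuity
\begin{equation}\label{eq:right}
 \overline{\Omega(t)}\subseteq\{x_1>0\}\qquad\text{for }0\leq t\leq T_\epsilon .
\end{equation}
Area is conserved, so $\|\theta(t)\|_{L^1}\leq32$. By \eqref{eq:ubound}, $|u|\leq M$ with $M$ independent of $\epsilon$. We choose $\epsilon$ so small that $\epsilon+MT_\epsilon\leq\delta/2$, with $\delta$ from Proposition \ref{prop:velocity}.

Let $E(t)\triangleq\RR^2_+\setminus\Omega(t)$. By \eqref{eq:div} and \eqref{eq:weak}, every compactly supported Lipschitz function $\varphi$ on $\overline{\RR^2_+}\times[0,T_\epsilon]$ satisfies
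\begin{equation}\label{eq:E}
 \frac{\mathrm{d}}{\mathrm{d}t}\int_{E(t)}\varphi\dd x=\int_{E(t)}(\partial_t+u\cdot\nabla)\varphi\dd x .
\end{equation}
First take $\varphi=(\min\{x_1-\epsilon,\,3c-x_1,\,3c-x_2\}-Mt)_+$. It vanishes on $E(0)$ at time $0$, and $(\partial_t+u\cdot\nabla)\varphi\leq0$. Hence $\int_{E(t)}\varphi\dd x=0$, and up to a null set,
\begin{equation}\label{eq:box}
 (\delta/2,2c)\times(0,2c)\subseteq\Omega(t)\qquad\text{for }0\leq t\leq T_\epsilon .
\end{equation}

Now set
\[
 \ell(x,t)\triangleq x_1-x_2-X(t),\qquad V(t)\triangleq\{x\in\RR^2_+:\ \ell(x,t)>0,\ x_1<\delta\},\qquad
 I(t)\triangleq\int_{E(t)\cap V(t)}\ell\dd x .
\]
Take $\varphi=\ell_+\chi(x_1)$ in \eqref{eq:E}, where $\chi$ is Lipschitz, equals $1$ for $x_1\leq\delta/2$, and vanishes for $x_1\geq\delta$. By \eqref{eq:box}, almost every point of $E(t)\cap V(t)$ has $x_1<\delta/2$. So $I$ is Lipschitz, and
\[
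 I'(t)=\int_{E(t)\cap V(t)}(u_1-u_2-X')\dd x,\qquad I(0)=0 .
\]

Let $t_0\leq T_\epsilon$ be the largest time such that $I=0$ on $[0,t_0]$, and suppose that $t_0<T_\epsilon$. Then $\theta(t_0)=1$ almost everywhere on $V(t_0)$ and on the rectangle in \eqref{eq:box}. Thus Proposition \ref{prop:velocity} applies at every point of the closed segment
\[
 \{x:\ \ell(x,t_0)=0,\ x_2\geq0,\ x_1\leq\delta\}.
\]
On this segment $x_1\geq X(t_0)>0$, so at time $t_0$ we have, by \eqref{eq:X},
\[
 u_1-u_2-X'\leq\big(-\tfrac1{40}+\tfrac1{50}\big)XR_c(X)<0 .
\]
By continuity and compactness, there is $r>0$ such that $u_1-u_2-X'<0$ whenever $t_0\leq t\leq t_0+r$, $x\in V(t)$ and $\ell(x,t)<r$. Where $\ell\geq r$, the same function is bounded, and hence at most $C\ell$. Therefore $I'\leq CI$ on $[t_0,t_0+r]$. Gr\"onwall's inequality gives $I=0$ there, contrary to the choice of $t_0$.

Hence $I(T_\epsilon)=0$. Since $X(T_\epsilon)=0$, the patch $\Omega(T_\epsilon)$ contains almost every point of the triangle $0<x_2<x_1<\delta$. Its closure then contains the origin, which contradicts \eqref{eq:right}.
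\end{proof}

\end{document}
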